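\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\p}{\mathfrak p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Li}{\operatorname{Li}}

\title{The onset of extreme Chebyshev biases in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
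Fiorilli and Jouve gave a group theoretic condition under which one Frobenius class of a Galois extension $L/K$ stays ahead of another for all sufficiently large $x$. We study how large $x$ has to be in terms of the discriminant $D_L$, uniformly over all Galois groups. Using the recent zero-free half-plane for Dedekind zeta functions, we show that $x\gg(\log D_L)^{29}$ always suffices. Under the Riemann hypothesis and Artin's conjecture the exponent drops to $6+o(1)$, and we prove unconditionally that $6$ cannot be lowered. For the biases caused by $d$-th roots, which were discovered by Hayani, we determine the optimal exponent without either conjecture for all large squarefree $d$. It equals $dd'/(d'-d)$, where $d'$ is the next squarefree integer.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The comparative study of primes goes back to Chebyshev's remark~\cite{Ch} that the class $3$ modulo $4$ is usually ahead of the class $1$. Rubinstein and Sarnak~\cite{RS} measured biases of this kind, assuming the Riemann hypothesis and the linear independence of the zeros of Dirichlet $L$-functions, and Ng~\cite{Ng} carried their theory over to the Chebotarev density theorem. Fiorilli and Jouve~\cite{FJ} then found races between prime ideals whose outcome can be decided with no hypothesis on zeros.

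Throughout, $K\subset L$ are number fields and $L/\Q$ is Galois. We put $G=\Gal(L/K)$ and $G^+=\Gal(L/\Q)$, and we write $n_L$ for the degree of $L$ and $D_L$ for the absolute value of its discriminant. For a conjugacy class $C$ of $G$, let $\pi(x;L/K,C)$ count the primes of $K$ of norm at most $x$ which are unramified in $L$ and have Frobenius class $C$. Let $C^+$ be the class of $G^+$ containing $C$. Finally let $r_j(g)=\#\{h\in G: h^j=g\}$, and let $r_j(C)$ be the value of $r_j$ on $C$. The main theorem of~\cite{FJ} states that if
\begin{equation}\label{eq:FJ}
C_1^+=C_2^+\qquad\text{and}\qquad r_2(C_1)<r_2(C_2),
\end{equation}
then for all sufficiently large $x$,
\begin{equation}\label{eq:lead}
|C_2|\,\pi(x;L/K,C_1)>|C_1|\,\pi(x;L/K,C_2).
\end{equation}

Our aim is to find the range of $x$ in which~\eqref{eq:lead} holds. The closest earlier result is due to Hayani~\cite[Theorem 1.11]{H1}. For certain races that he constructs when $G^+$ is a $p$-group, and under the Riemann hypothesis for $\zeta_L$, he obtains the range $x\gg_p(\sqrt r\log D_L)^{2p}$, where $r$ is the number of conjugacy classes of $p$-th roots of elements of $C_2$. We treat all groups, and we also prove lower bounds. By Artin's conjecture for $L/K$ we mean that $L(s,L/K,\chi)$ is entire for each nontrivial irreducible character $\chi$ of $G$. It is known when $G$ is monomial, and so when $G$ is supersolvable or metabelian.

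\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, whenever~\eqref{eq:FJ} is satisfied, the inequality~\eqref{eq:lead} holds
\begin{enumerate}
\item for all $x\geq c(\log D_L)^{29}$;
\item for all $x\geq c(\log D_L)^{36/5}(\log\log D_L)^8$, if $\zeta_L$ satisfies the Riemann hypothesis;
\item for all $x\geq c(\log D_L)^{6}(\log\log D_L)^8$, if moreover Artin's conjecture holds for $L/K$.
\end{enumerate}
Conversely, there are a number field $K$ and infinitely many metabelian extensions $L/K$, with classes of size $1$ satisfying~\eqref{eq:FJ}, such that $\pi(x;L/K,C_1)<\pi(x;L/K,C_2)$ for some
$$x\gg \frac{(\log D_L)^6}{(\log\log D_L)^{12}}.$$
\end{theorem}

\begin{remark*}
Part (1) uses the following theorem of Liu~\cite[Corollary 19.2]{Liu}, which extends the work of OpenAI~\cite{OAI} to all number fields:
\begin{equation}\label{eq:QRH}
\text{no Dedekind zeta function vanishes in the half-plane }\Re s>\tfrac78.
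\end{equation}
We quote it from the preprint as a black box. Any fixed zero-free half-plane would give (1) with some other exponent, and parts (2), (3) and the converse do not depend on~\eqref{eq:QRH}. A proof of the full Riemann hypothesis for Dedekind zeta functions is claimed in~\cite{ERH}; we make no use of that claim.
\end{remark*}

The lower bound comes from cube roots. They contribute a term of order $x^{1/3}/\log x$, against $x^{1/2}/\log x$ for square roots. We will see that its coefficient can have the opposite sign and be about $n_L$ times larger, in fields with $\log D_L=n_L^{1+o(1)}$.

The same mechanism governs Hayani's generalization of~\eqref{eq:FJ}. Put $f_j(g)=g^j$, write $u^+=\Ind_G^{G^+}u$ for a class function $u$ on $G$, and set
$$t=\frac{|G|}{|C_1|}1_{C_1}-\frac{|G|}{|C_2|}1_{C_2}.$$
Let $d\geq2$ be squarefree. We say that the race $\R=(L/K,C_1,C_2)$ has \emph{depth} $d$ if
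\begin{equation}\label{eq:depth}
(t\circ f_j)^+=0\ \text{ for all squarefree } j<d,\qquad \Delta:=\mu(d)\big(r_d(C_1)-r_d(C_2)\big)>0.
\end{equation}
Depth $2$ is exactly the condition~\eqref{eq:FJ}. Hayani (\cite[\S2.1]{H1}, see also~\cite{H2}) showed that~\eqref{eq:depth} implies~\eqref{eq:lead} for large $x$. Hence
$$X(\R):=\sup\{x\geq1:\text{ \eqref{eq:lead} fails}\}$$
is finite. Let $d'$ be the least squarefree integer larger than $d$, and put
$$\lambda(d):=\Big(\frac1d-\frac1{d'}\Big)^{-1}=\frac{dd'}{d'-d},\qquad\text{so that }\lambda(2)=6.$$

\begin{theorem}\label{thm:upper}
Let $\R$ have depth $d$, and suppose that $\zeta_L(s)\neq0$ for $\Re s>\Theta$, where $\frac12\leq\Theta<1$. Then
$$X(\R)\ll_{d,\Theta} n_L^{\lambda(d)}+\big(|G|^{\alpha}\log D_L\,(\log\log D_L)^2\big)^{d/(1-\Theta)}$$
with $\alpha=1$. One may take $\alpha=\frac45$ if $d=2$, and $\alpha=\frac12$ if Artin's conjecture holds for $L/K$.
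\end{theorem}

\begin{theorem}\label{thm:lower}
For every squarefree $d\geq2$ there are a number field $K$ and a sequence of races $\R=(L/K,C_1,C_2)$ of depth $d$, with $G$ metabelian, $|C_1|=|C_2|=1$ and $D_L\to\infty$, such that $\pi(x;L/K,C_1)<\pi(x;L/K,C_2)$ for some
$$x\gg_d\Big(\frac{\log D_L}{(\log\log D_L)^2}\Big)^{\lambda(d)}.$$
\end{theorem}

Minkowski's bound gives $|G|\leq n_L\ll\log D_L$. Theorem~\ref{thm:main} is therefore the case $d=2$ of these two results, with $(\Theta,\alpha)=(\frac78,\frac45)$, $(\frac12,\frac45)$ and $(\frac12,\frac12)$. The first choice gives the exponent $\frac{144}5<29$.

Let $\kappa(d)$ be the infimum of those $\kappa$ for which $X(\R)\ll_{d,\kappa}(\log D_L)^\kappa$ holds for all races of depth $d$. Since the squarefree integers have positive density, $d'/d\to1$. Moreover,
\begin{equation}\label{eq:gaps}
d'\leq\tfrac65 d\qquad(d\neq2,3,7).
\end{equation}
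Indeed, there is a prime between $d$ and $6d/5$ when $d\geq25$ by~\cite{Na}, and the smaller $d$ are checked directly. Taking $(\Theta,\alpha)=(\frac78,1)$, $(\frac12,1)$ and $(\frac12,\frac12)$ in Theorem~\ref{thm:upper} bounds $\kappa(d)$ by the maximum of $\lambda(d)$ and $16d$, $4d$ and $3d$ respectively. We deduce the following.

\begin{corollary}\label{cor}
We have $\lambda(d)\leq\kappa(d)\leq\max(\lambda(d),16d)$. In particular,
$$\kappa(d)=\frac{dd'}{d'-d}$$
whenever $d'\leq\frac{16}{15}d$, hence for all but finitely many squarefree $d$. Under the Riemann hypothesis for Dedekind zeta functions this formula holds for all $d\neq2,3,7$. If Artin's conjecture is also assumed, it holds for all $d\neq3$.
\end{corollary}

\begin{remark*}
Some small depths remain open. Without conjectures we prove only $6\leq\kappa(2)\leq\frac{144}5$, and even with both conjectures only $\frac{15}2\leq\kappa(3)\leq9$. Proposition~\ref{prop:nonres} indicates why the first gap is hard to close. The equality $\kappa(2)=6$ implies that the least quadratic non-residue modulo a prime $q$ is $O_\varepsilon((\log q)^{3+\varepsilon})$, whereas the usual argument based on~\eqref{eq:QRH} gives the exponent $8$.
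\end{remark*}

Section~\ref{sec:groups} contains the group theory needed for both bounds. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. In Section~\ref{sec:examples} we construct the extensions of Theorem~\ref{thm:lower} and establish the link with non-residues.

\section{Group theoretical results}\label{sec:groups}

Our first lemma is a partial substitute for Artin's conjecture. It relies on a theorem of Guralnick and Robinson~\cite{GR}: if $Z$ is a finite group with $k(Z)$ conjugacy classes and Fitting subgroup $F$, then
\begin{equation}\label{eq:GR}
k(Z)\leq|Z|\,[Z:F]^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:sqrt}
Let $G$ be a finite group, and let $E\colon G\to\mathbb C$ satisfy $\sum_{h\in H}|E(h)|^2\leq1$ for every supersolvable subgroup $H$. Then for every $g\in G$,
$$\sum_{h^2=g}|E(h)|\leq|G|^{4/5}.$$
\end{lemma}

\begin{proof}
Let $S$ be the set of square roots of $g$, and put $r=|S|$. The set $S$ lies in the centralizer $Z$ of $g$. Let $F$ be the Fitting subgroup of $Z$, and put $m=[Z:F]$. Since $g$ is central in $Z$, it belongs to $F$. Thus for $h\in S$ the group $H=F\langle h\rangle$ contains the nilpotent normal subgroup $F$ with index at most $2$. As $F$ centralizes the chief factors of $H$, each of them is a simple $\F_p[H/F]$-module for some prime $p$, and so has order $p$. Hence $H$ is supersolvable.

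It follows that each coset of $F$ contributes at most $1$ to $\sum_{h\in S}|E(h)|^2$. In particular $|E|\leq1$ on $S$, and Cauchy--Schwarz gives
$$\sum_{h\in S}|E(h)|\leq\min\big(r,(rm)^{1/2}\big)\leq r^{3/5}(rm)^{1/5}=(r^4m)^{1/5}.$$
On the other hand, the Frobenius--Schur count of square roots and~\eqref{eq:GR} give
$$r\leq\sum_{\chi\in\Irr(Z)}\chi(1)\leq(k(Z)|Z|)^{1/2}\leq|Z|\,m^{-1/4}.$$
Therefore $r^4m\leq|G|^4$.
\end{proof}

For the lower bound we need groups in which the $d$-th and $d'$-th roots favour opposite contestants. We first construct elements which are told apart by their $e$-th roots, but by no roots of smaller squarefree degree. Other examples, for $e$ a prime or twice a prime, appear in~\cite{H1,H2}.

\begin{lemma}\label{lem:block}
Let $e\geq2$ be squarefree and let $q\equiv1\bmod e$ be prime. There is a finite metabelian group $H_e$ with central elements $z_+,z_-$ such that $r_e(z_+)\neq r_e(z_-)$, and such that for every squarefree $j<q$:
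\begin{enumerate}
\item both $z_+$ and $z_-$ have $j$-th roots, and all these roots have order $e\gcd(e,j)$;
\item $r_j(z_+)=r_j(z_-)$ if $e\nmid j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $k\mid e$ choose $\omega_k\in\F_q^\times$ of order $k$. Let $B=\bigoplus_{k\mid e}\F_q$ and $Q=(\Z/e^2\Z)^2$. Let $(v_+,v_-)\in Q$ act on the $k$-th summand of $B$ by $\omega_k^{v_+}$ if $\mu(k)=1$, and by $\omega_k^{v_-}$ if $\mu(k)=-1$. Put $H_e=B\rtimes Q$. The elements $z_+=(e,0)$ and $z_-=(0,e)$ of $Q$ act trivially on $B$. They are therefore central in $H_e$, and they have order $e$.

Write $j=j_1j_2$ with $j_1=\gcd(e,j)$. Since $j_2$ is prime to $|H_e|$, the map $h\mapsto h^{j_2}$ is a bijection of $H_e$ which preserves orders. It takes the $j$-th roots of $z_\pm$ onto their $j_1$-th roots. We may thus assume that $j\mid e$. If $h^j=z_\pm$, then the order of $h$ is divisible by $e$, hence by $j$, and so it equals $ej$.

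For $(\beta,v)\in B\rtimes Q$ we have $(\beta,v)^j=(T_v\beta,jv)$, where $T_v$ is the sum of the operators by which $0,v,\dots,(j-1)v$ act. The equation $jv=z_+$ has $j^2$ solutions, all congruent to $(e/j,0)$ modulo $e$. Such a $v$ acts on the $k$-th summand by a $j$-th root of unity, which is nontrivial exactly when $\mu(k)=1$ and $k\nmid e/j$. The operator $T_v$ vanishes on those summands, and is multiplication by the unit $j$ on the others. The case of $z_-$ is symmetric, so
$$r_j(z_\pm)=j^2q^{\nu_\pm},\qquad\nu_\pm=\#\{k\mid e:\ \mu(k)=\pm1,\ k\nmid e/j\}.$$
Finally $\nu_+-\nu_-=\sum_{k\mid e}\mu(k)-\sum_{k\mid e/j}\mu(k)$. This is $0$ if $j\neq e$, and $-1$ if $j=e$.
\end{proof}

We now combine two of these groups. As in~\cite{H1}, the regular embedding is used to make elements of equal order conjugate.

\begin{proposition}\label{prop:group}
Let $d\geq2$ be squarefree. There are an integer $N$, a metabelian subgroup $G_0$ of $S_N$ and central elements $g_1,g_2\in G_0$ with the following properties. The function $t_0=|G_0|(1_{\{g_1\}}-1_{\{g_2\}})$ satisfies $\Ind_{G_0}^{S_N}(t_0\circ f_j)=0$ for all squarefree $j<d$, and
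$$\mu(d)\big(r_d(g_1)-r_d(g_2)\big)>0,\qquad \Delta':=\mu(d')\big(r_{d'}(g_1)-r_{d'}(g_2)\big)<0,$$
the roots being counted in $G_0$.
\end{proposition}

\begin{proof}
Take a prime $q\equiv1\bmod dd'$ and put $G_0=H_d\times H_{d'}$. Label the two distinguished elements of $H_d$ as $u_1,u_2$, and those of $H_{d'}$ as $v_1,v_2$, in such a way that
$$\mu(d)\big(r_d(u_1)-r_d(u_2)\big)>0,\qquad\mu(d')\big(r_{d'}(v_1)-r_{d'}(v_2)\big)<0.$$
Let $g_i=(u_i,v_i)$, so that $r_j(g_i)=r_j(u_i)r_j(v_i)$. Since $d<d'<2d$, neither of $d,d'$ divides the other. Lemma~\ref{lem:block} then gives $r_d(v_1)=r_d(v_2)>0$ and $r_{d'}(u_1)=r_{d'}(u_2)>0$, and the two required inequalities follow.

Embed $G_0$ in $S_N$, with $N=|G_0|$, by left translation. An element of order $k$ becomes a product of $N/k$ disjoint $k$-cycles. If $j<d$ is squarefree, then $g_1$ and $g_2$ have equally many $j$-th roots, and all these roots have the same order. Thus $t_0\circ f_j$ has sum zero and is supported inside a single class of $S_N$. Its induction therefore vanishes.
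\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We extend $\pi(x;L/K,\cdot)$ to class functions by linearity, so that~\eqref{eq:lead} reads $\pi(x;L/K,t)>0$. We put $\Li(y)=\int_2^y{\rm d}v/\log v$ and $\langle u,v\rangle_G=|G|^{-1}\sum_g u(g)\overline{v(g)}$. For a class function $u$ on $G$, define
$$\Pi(y;L/K,u)=\sum_{\N\p^k\leq y}\frac{u(\Frob_\p^k)}k.$$
Here $\p$ runs over all primes of $K$, and for ramified $\p$ the value $u(\Frob_\p^k)$ is the average of $u$ over the corresponding coset of the inertia group. For a character $u$, this is the summatory function of the coefficients of $\log L(s,L/K,u)$. Hence $\Pi$ is invariant under induction and inflation.

For a number field $M$ we write $\Pi_M(y)=\sum_{\N\p^k\leq y}1/k$, the sum being over the primes of $M$. If $M'/M$ is a finite extension, then
\begin{equation}\label{eq:triv}
\Pi_{M'}(y)\leq[M':M]\,\Pi_M(y).
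\end{equation}
Indeed, the prime powers of $M'$ with relative norm $\p^k$ have total weight at most $\frac1k\sum_{\mathfrak P\mid\p}f(\mathfrak P/\p)$.

The following is a uniform version of the inclusion--exclusion used in~\cite{FJ,H1}.

\begin{lemma}\label{lem:mobius}
For every integer $J\geq2$ and all $x\geq2$,
$$\pi(x;L/K,t)=\sum_{j<J}\frac{\mu(j)}j\,\Pi(x^{1/j};L/K,t\circ f_j)+O_J\Big(\frac{n_Lx^{1/J}}{\log x}+\log D_L\log x\Big).$$
If the race has depth $d$, then the terms with $j<d$ vanish.
\end{lemma}

\begin{proof}
Let $\Pi^\circ$ be the part of $\Pi$ coming from the primes unramified in $L$. M\"obius inversion gives
$$\pi(x;L/K,t)=\sum_{j\leq\log x/\log2}\frac{\mu(j)}j\,\Pi^\circ(x^{1/j};L/K,t\circ f_j).$$
We have $|t\circ f_j|\leq|G|$. By~\eqref{eq:triv} and Chebyshev's bound, the $j$-th term is $O(n_Lx^{1/j}/\log x)$. The terms with $j\geq J$ therefore contribute
$$\ll n_L\Big(\frac{x^{1/J}}{\log x}+x^{1/(J+1)}\Big)\ll_J\frac{n_Lx^{1/J}}{\log x}.$$
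A ramified prime divides the discriminant of $L/K$ to a power at least $|G|/2$, so there are $O(|G|^{-1}\log D_L)$ such primes. Replacing $\Pi^\circ$ by $\Pi$ thus changes each remaining term by $O(\log D_L\log x)$. The last assertion follows from~\eqref{eq:depth} and invariance under induction.
\end{proof}

Fix $y\geq2$. There is a unique real class function $E_y$ on $G$ such that
\begin{equation}\label{eq:E}
\Pi(y;L/K,u)=\langle u,1\rangle_G\Li(y)+\langle u,E_y\rangle_G
\end{equation}
for all class functions $u$. We study it through its restrictions to subgroups, as one does with Heilbronn characters (see~\cite{FM}). For $H=G$ and $\Theta=\frac12$, the next lemma is essentially the mean square estimate of Murty, Murty and Saradha~\cite{MMS}. For cyclic $H$ it yields Chebotarev estimates of the kind proved in~\cite{LO} and~\cite{FSW}.

\begin{lemma}\label{lem:L2}
Suppose that $L\neq\Q$ and that $\zeta_L(s)\neq0$ for $\Re s>\Theta$, where $\frac12\leq\Theta<1$. Let $H$ be a subgroup of $G$ such that Artin's conjecture holds for $L/L^H$. Then, with an absolute implied constant,
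$$\Big(\sum_{h\in H}|E_y(h)|^2\Big)^{1/2}\ll\mathcal E:=y^\Theta\log y\,\log D_L.$$
\end{lemma}

\begin{proof}
Let $M=L^H$, and let $\chi\in\Irr(H)$ be afforded by $V$. The function $L(s,L/M,\chi)$ has degree $m_\chi=\chi(1)n_L/|H|$ over $\Q$ and conductor $A_\chi=D_M^{\chi(1)}\N\mathfrak f(\chi)$.

Let $H_0\supset H_1\supset\cdots$ be the ramification groups at a prime $\p$ of $M$, and put $s_\p=\sum_{H_i\neq1}|H_i|/|H_0|$. The exponents of $\p$ in $\mathfrak f(\chi)$ and in the discriminant $\mathfrak d_{L/M}$ are respectively
$$\sum_{i\geq0}\frac{|H_i|}{|H_0|}\operatorname{codim}V^{H_i}\leq\chi(1)s_\p,\qquad |H|\sum_{i\geq0}\frac{|H_i|-1}{|H_0|}\geq\frac{|H|s_\p}2.$$
Since $D_L=D_M^{|H|}\N\mathfrak d_{L/M}$, we get $A_\chi\leq D_L^{2\chi(1)/|H|}$. Together with $n_L\ll\log D_L$, this shows that
\begin{equation}\label{eq:cond}
B_\chi:=\log A_\chi+m_\chi\log y\ll\frac{\chi(1)}{|H|}\log y\,\log D_L.
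\end{equation}

All factors of $\zeta_L(s)=\prod_\chi L(s,L/M,\chi)^{\chi(1)}$ are holomorphic away from $s=1$, so their nontrivial zeros $\rho$ satisfy $\Re\rho\leq\Theta$. Put $\delta_\chi=\langle\chi,1\rangle_H$. For $2\leq v\leq y$, the explicit formula~\cite[(5.53)]{IK}, truncated at height $v$, gives
$$\sum_{\N\p^k\leq v}\chi(\Frob_\p^k)\log\N\p=\delta_\chi v-\sum_{|\Im\rho|\leq v}\frac{v^\rho-1}\rho+O(B_\chi\log v).$$
Each interval of length $1$ in $[-y,y]$ contains $O(B_\chi)$ ordinates of zeros~\cite[Proposition 5.7]{IK}. Moreover $(v^\rho-1)/\rho\ll v^\Theta\min(\log v,|\rho|^{-1})$. The right-hand side is therefore $\delta_\chi v+O(B_\chi v^\Theta\log v)$, and partial summation yields
$$\Pi(y;L/M,\chi)=\delta_\chi\Li(y)+O(B_\chi y^\Theta).$$
We compare this with~\eqref{eq:E} for $u=\Ind_H^G\chi$. By Frobenius reciprocity and~\eqref{eq:cond}, we obtain $\langle\chi,E_y|_H\rangle_H\ll\chi(1)\mathcal E/|H|$. Parseval's identity now gives
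$$\sum_{h\in H}|E_y(h)|^2=|H|\sum_{\chi\in\Irr(H)}|\langle\chi,E_y|_H\rangle_H|^2\ll\frac{\mathcal E^2}{|H|}\sum_{\chi\in\Irr(H)}\chi(1)^2=\mathcal E^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $x\geq4^d$ and $y=x^{1/d}$, and choose $g_i\in C_i$. By~\eqref{eq:E},
$$\Pi(y;L/K,t\circ f_d)=\big(r_d(C_1)-r_d(C_2)\big)\Li(y)+\sum_{h^d=g_1}E_y(h)-\sum_{h^d=g_2}E_y(h).$$
We claim that both sums are $O(|G|^\alpha\mathcal E)$. For $\alpha=1$, apply Lemma~\ref{lem:L2} to cyclic subgroups to get $E_y(h)\ll\mathcal E$ for all $h$. For $d=2$ and $\alpha=\frac45$, apply it to all supersolvable subgroups and use Lemma~\ref{lem:sqrt}. For $\alpha=\frac12$, apply it to $H=G$ and use Cauchy--Schwarz.

We now take $J=d'$ in Lemma~\ref{lem:mobius}. Only the term $j=d$ survives, and so
$$\pi(x;L/K,t)=\frac\Delta d\Li(x^{1/d})+O_d\Big(\frac{n_Lx^{1/d'}}{\log x}+|G|^\alpha x^{\Theta/d}\log x\,\log D_L\Big).$$
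Since $\Delta$ is a positive integer, the main term is $\gg x^{1/d}/\log x$. Hence $\pi(x;L/K,t)>0$ as soon as
$$x^{1/\lambda(d)}\geq c_d\,n_L\qquad\text{and}\qquad\frac{x^{(1-\Theta)/d}}{(\log x)^2}\geq c_d\,|G|^\alpha\log D_L,$$
for a large enough constant $c_d$. As $\log(|G|^\alpha\log D_L)\ll\log\log D_L$, both conditions hold once $x$ exceeds a suitable constant times the bound in the statement.
\end{proof}

\section{Extremal examples}\label{sec:examples}

We start from a fixed race given by Proposition~\ref{prop:group}. We then enlarge its Galois group so that the number of $d'$-th roots grows in proportion to the degree, while the number of $d$-th roots stays fixed. The next lemma supplies fields of small discriminant for this purpose. Its last part is proved by counting integral ideals in a congruence class, in the manner of~\cite{We}, and uses no information on zeros.

\begin{lemma}\label{lem:tower}
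Let $\ell$ be a prime and $b$ a positive integer. There exist a prime $p\nmid b\ell$, an abelian field $M$ with group $\Gamma$ of order $2\ell$, an element $\sigma\in\Gamma$ of order $\ell$, and for each $m\geq1$ an abelian extension $M_m/M$ with group $A$ of order $a=p^{m(\ell-1)}$, such that:
\begin{enumerate}
\item $M_m/\Q$ is Galois with group $A\rtimes\Gamma$, and is unramified at the primes dividing $b$;
\item every element of $A\rtimes\langle\sigma\rangle$ outside $A$ has order $\ell$;
\item $\log D_{M_m}\ll a\log a$;
\item $\Pi_{M_m}(y)\ll_\eta y+a^{1+\ell/(\ell-1)}y^\eta$ for $y\geq2$ and $0<\eta<\frac12$.
\end{enumerate}
The implied constants are independent of $m$ and $y$.
\end{lemma}

\begin{proof}
Let $M$ be the compositum of an imaginary quadratic field and a real cyclic field of degree $\ell$, both unramified at the primes dividing $b$. Then $\Gamma=\langle\tau\rangle\times\langle\sigma\rangle$, where $\tau$ is complex conjugation and $\sigma$ has order $\ell$. Choose a prime $p$ which divides neither $2b\ell D_M$, nor the class number of $M$, nor the number of roots of unity in $M$.

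Let $R_m$ be the $p$-part of the ray class group of $M$ modulo $p^{m+1}$. There is an exact sequence of $\Z_p[\Gamma]$-modules
$$\mathcal O_M^\times\otimes\Z_p\longrightarrow U_m\longrightarrow R_m\longrightarrow0,$$
where $U_m$ is the $p$-part of $(\mathcal O_M/p^{m+1})^\times$. The $p$-adic logarithm identifies $U_m$ with $\mathcal O_M/p^m$. Consider the idempotent
$$\epsilon=\frac{1-\tau}2\Big(1-\frac{1+\sigma+\dots+\sigma^{\ell-1}}\ell\Big)\in\Z_p[\Gamma].$$
It annihilates $\mathcal O_M^\times\otimes\Z_p$, because $u/\tau(u)$ is a root of unity for every unit $u$. By the normal basis theorem, $\epsilon(\mathcal O_M\otimes\Z_p)$ is free of rank $\ell-1$ over $\Z_p$. Hence
$$A:=R_m/(1-\epsilon)R_m\simeq\epsilon U_m\simeq(\Z/p^m\Z)^{\ell-1}.$$

Let $M_m$ be the corresponding class field. It is Galois over $\Q$ since $(1-\epsilon)R_m$ is $\Gamma$-stable, and its group is $A\rtimes\Gamma$ since $p\nmid|\Gamma|$. It is unramified outside $pD_M$. This proves (1). The element $1+\sigma+\dots+\sigma^{\ell-1}$ annihilates $A$, which gives (2). The conductor of each character of $A$ has norm at most
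$$p^{2\ell(m+1)}\ll a^{2\ell/(\ell-1)},$$
so (3) follows from the conductor--discriminant formula.

For (4), let $I(y)$ count the integral ideals of $M$ of norm at most $y$ which are prime to $p$ and have trivial class in $A$. By invariance under induction,
$$\Pi_{M_m}(y)=a\,\Pi(y;M_m/M,1_{\{1\}})\leq aI(y)+O(a\log y),$$
the error accounting for the primes above $p$. Let $L^{(p)}(s,\chi)$ be the Hecke $L$-function of $\chi\in\widehat A$ with its factors above $p$ removed. Majorizing the condition $\N\mathfrak a\leq y$ by $3\exp(-\N\mathfrak a/y)$, we obtain
$$I(y)\leq\frac3a\sum_{\chi\in\widehat A}\frac1{2\pi i}\int_{\Re s=2}L^{(p)}(s,\chi)\,\Gamma(s)\,y^s\,{\rm d}s,$$
where $\Gamma(s)$ is Euler's function. We move the contour to $\Re s=\eta$. The pole of the trivial character contributes $O(y/a)$. On the new line, the convexity bound gives $L^{(p)}(s,\chi)\ll_\eta a^{\ell/(\ell-1)}(2+|s|)^\ell$. Thus $I(y)\ll_\eta y/a+a^{\ell/(\ell-1)}y^\eta$, and (4) follows.
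\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $d'$ is squarefree and larger than $d$, it has a prime factor $\ell$ which does not divide $d$. We will need the inequality
\begin{equation}\label{eq:room}
\frac\ell{\ell-1}<\frac d{d'-d},\qquad\text{that is,}\qquad d'<\Big(2-\frac1\ell\Big)d.
\end{equation}
It holds for $(d,d',\ell)=(2,3,3)$ and $(3,5,5)$. For $d\geq5$ we have $d'<\frac32d$, by~\eqref{eq:gaps} and since $d'=10$ when $d=7$, so it holds in these cases too.

Take $G_0\subset S_N$, $g_1$, $g_2$ and $t_0$ as in Proposition~\ref{prop:group}. By Hilbert's theorem there is a Galois extension $L_0/\Q$ with group $S_N$; put $K_0=L_0^{G_0}$. Apply Lemma~\ref{lem:tower} with $b=dd'D_{L_0}$. These data are fixed in terms of $d$, and we let $m\to\infty$.

The discriminants of $L_0$ and $M_m$ are coprime. Hence $L=L_0M_m$ has group $G^+=S_N\times(A\rtimes\Gamma)$ over $\Q$, and $D_L=D_{L_0}^{[M_m:\Q]}D_{M_m}^{[L_0:\Q]}$. Therefore
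\begin{equation}\label{eq:size}
n_L\asymp a,\qquad a\ll\log D_L\ll a\log a.
\end{equation}
Put
$$W=A\rtimes\langle\sigma\rangle,\qquad G=G_0\times W,\qquad C_i=\{(g_i,1)\}.$$
The group $G$ is metabelian, and its fixed field $K=K_0M^{\langle\sigma\rangle}$ does not depend on $m$. For every $j$,
$$t\circ f_j=(t_0\circ f_j)\otimes|W|\,1_{\{w\in W:\,w^j=1\}}.$$
Induction commutes with outer tensor products, so $(t\circ f_j)^+=0$ for squarefree $j<d$. Since $d$ is prime to $|W|$, the equation $w^d=1$ forces $w=1$, and thus $r_d(C_i)=r_d(g_i)$. The race therefore has depth $d$.

In contrast, by Lemma~\ref{lem:tower}(2) and since $p\nmid d'$, we have $w^{d'}=1$ if and only if $w=1$ or $w\notin A$. We may then write
$$t\circ f_{d'}=\ell a\,u_1+u_2,\qquad u_1=(t_0\circ f_{d'})\otimes1_{W\setminus A},\qquad u_2=(t_0\circ f_{d'})\otimes|W|\,1_{\{1\}}.$$
The function $u_1$ is inflated from a fixed class function on $\Gal(L_0M/K)=G_0\times\langle\sigma\rangle$, whose mean is $(1-1/\ell)(r_{d'}(g_1)-r_{d'}(g_2))$. The Chebotarev density theorem for the fixed extension $L_0M/K$ gives, as $x\to\infty$ and uniformly in $m$,
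$$\frac{\mu(d')}{d'}\,\Pi(x^{1/d'};L/K,\ell a\,u_1)=\big((\ell-1)\Delta'+o(1)\big)\frac{ax^{1/d'}}{\log x}.$$

Both $|u_2|$ and $|t\circ f_d|$ are bounded by $|G_0|\Ind_{G_0\times\{1\}}^G1$, and the fixed field of $G_0\times\{1\}$ is $K_0M_m$. By~\eqref{eq:triv} and Lemma~\ref{lem:tower}(4),
$$|\Pi(x^{1/d};L/K,t\circ f_d)|+|\Pi(x^{1/d'};L/K,u_2)|\ll\Pi_{K_0M_m}(x^{1/d})\ll_\eta x^{1/d}+a^{1+\ell/(\ell-1)}x^\eta.$$
We insert these estimates into Lemma~\ref{lem:mobius} with $J=d'+1$. In view of~\eqref{eq:size}, the error terms of that lemma are absorbed, and we find that
\begin{equation}\label{eq:reverse}
\pi(x;L/K,t)=\big((\ell-1)\Delta'+o(1)\big)\frac{ax^{1/d'}}{\log x}+O_\eta\big(x^{1/d}+a^{1+\ell/(\ell-1)}x^\eta\big).
\end{equation}

By~\eqref{eq:room} we can fix $\eta\in(0,\frac12)$ with $\frac\ell{\ell-1}+\eta\lambda(d)<\frac d{d'-d}$. Now take
$$x=\Big(\frac{\delta a}{\log a}\Big)^{\lambda(d)},$$
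where $\delta\in(0,1)$ is fixed. Then $x^{1/d'}=(\delta a/\log a)^{d/(d'-d)}$, so the second error term in~\eqref{eq:reverse} is $o(ax^{1/d'}/\log x)$ as $m\to\infty$. As for the first,
$$x^{1/d}=\frac{\delta a}{\log a}\,x^{1/d'}\leq\delta\lambda(d)\,\frac{ax^{1/d'}}{\log x}.$$
Since $\Delta'<0$, we conclude that $\pi(x;L/K,t)<0$ if $\delta$ is small enough and $m$ is large. Finally,~\eqref{eq:size} gives $a/\log a\gg\log D_L/(\log\log D_L)^2$.
\end{proof}

Our last family has a fixed Galois group. It shows that any bound for $\kappa(2)$ has consequences for character sums.

\begin{proposition}\label{prop:nonres}
Let $n(q)$ be the least quadratic non-residue modulo an odd prime $q$. Then $n(q)\ll_\varepsilon(\log q)^{\kappa(2)/2+\varepsilon}$ for every $\varepsilon>0$.
\end{proposition}

\begin{proof}
Let $G_0=Q_8\times Q_{16}$ be the product of the quaternion groups of orders $8$ and $16$. The central involutions $g_1=(-1,1)$ and $g_2=(1,-1)$ have $12$ and $20$ square roots respectively. Let $\xi\colon G_0\to\{\pm1\}$ be the character whose kernel is $Q_8\times\Z/8\Z$. This kernel contains all $12$ square roots of $g_1$, but only $4$ of those of $g_2$.

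Embed $G_0$ regularly in $S_{128}$, and fix $L_0/\Q$ with group $S_{128}$. For $q\nmid D_{L_0}$, let $L=L_0(\sqrt{q^*})$ with $q^*=(-1)^{(q-1)/2}q$. Then $G^+=S_{128}\times\{\pm1\}$ and $\log D_L\ll\log q$. Let $G$ be the graph of $\xi$, and let $C_i=\{(g_i,1)\}$. This defines a race $\R$ of depth $2$, and the function $u=(t\circ f_2)^+$ does not depend on $q$. By Frobenius reciprocity, the mean of $u(\cdot,1)$ over $S_{128}$ is
$$\langle t\circ f_2,1+\xi\rangle_G=2(12-4)=16.$$

Every prime below $n(q)$ splits in $\Q(\sqrt{q^*})$. Hence for $y<n(q)$,
$$\Pi(y;L/K,t\circ f_2)=\Pi(y;L_0/\Q,u(\cdot,1))=(16+o(1))\Li(y),$$
where $o(1)$ tends to $0$ as $y\to\infty$, uniformly in $q$. Suppose that $q$ is large and $n(q)\geq(\log q)^2$. For $x=n(q)^2/2$, Lemma~\ref{lem:mobius} with $J=3$ gives
$$\pi(x;L/K,t)=-(8+o(1))\Li(x^{1/2})+O(x^{1/3}+\log q\log x)<0.$$
Thus $n(q)\leq\max\big((\log q)^2,(2X(\R))^{1/2}\big)$ for all large $q$. The result follows, since $\kappa(2)\geq6$.
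\end{proof}

\end{document}
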